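\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\LM}{\operatorname{LM}}
\newcommand{\Link}{\operatorname{Link}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ra}{\longrightarrow}

\title[Disjoint spheres in codimension two]{Disjoint spheres in codimension two and the homotopy groups of spheres}
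\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the group $\LM_{n,n}^{n+2}$ of link homotopy classes of two $n$-spheres in $(n+2)$-space has infinite rank for every $n\geq 2$. It contains infinitely many copies of each stable stem $\pi_j^s$ with $2j\leq n-2$. We also show that every homotopy group of the space of disjoint 2-spheres in 4-space has infinite rank. Both results come from a rationally injective homomorphism defined on the homotopy groups of an infinite wedge of spheres. It exists in all dimensions, as long as one component has codimension two.

The proof introduces the \emph{shifted links} of a link map. The codimension two component gives the other component a real valued height function, and vertical translates of its graph form a link map with any number of components. Pairwise linking numbers of the translates recover Kirk's invariant, and their higher order linking detects James--Hopf invariants.
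\end{abstract}

\maketitle

\section{Introduction and Statements of Results}

In a \emph{link map} $(f_1,f_2):S^p\amalg S^q\to\R^m$ the two spheres have disjoint images, but each may cross itself. We write $\Link^m_{p,q}$ for the space of link maps, based at the unlink. Paths in this space are \emph{link homotopies}, and the set of path components is denoted by $\LM_{p,q}^m$. For $p,q\leq m-2$ it is an abelian group under connected sum, see \cite{Ko1,BPT} and \cite[\S 4.1]{ST}.

Schneiderman and Teichner \cite{ST} computed $\LM_{2,2}^4$. It is free abelian of infinite rank, and it is detected by Kirk's count of the double points of each component. Two questions follow at once: what happens for $n$-spheres in $(n+2)$-space, and what lies above $\pi_0$ in the space $\Link^4_{2,2}$?

For $n\geq 3$ the double point manifolds have positive dimension, and their bordism classes lie in torsion groups. So does the generalized linking number, an element of the stable stem $\pi^s_{n-1}$. To our knowledge no element of infinite order in $\LM_{n,n}^{n+2}$ was known for any $n\geq 3$. In fact these groups are very large:

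\begin{thm}\label{thm:groups}
For every $n\geq 2$, the group $\LM_{n,n}^{n+2}$ contains a free abelian group of infinite rank. More generally, it contains the direct sum of infinitely many copies of $\pi_j^s$ whenever $0\leq 2j\leq n-2$.
\end{thm}

So for $n\geq 3$ the double point invariants miss a subgroup of infinite rank, and a computation of $\LM_{n,n}^{n+2}$ for all $n$ would have to contain all stable homotopy groups of spheres. The torsion free answer in dimension four is special: the stable stems contain cyclic groups of every order \cite{Ad}, so every finite abelian group embeds in $\LM_{n,n}^{n+2}$ once $n$ is large.

The same groups are already present in dimensions three and four, if one considers families.

\begin{thm}\label{thm:spaces}
Let $n\geq 1$ and $k\geq 0$ with $n+k\geq 2$. Then $\pi_k\Link_{n,n}^{n+2}$ contains the direct sum of infinitely many copies of $\pi_j^s$ whenever $0\leq 2j\leq n+k-2$. In particular, each of the groups
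\[
\pi_k\Link^4_{2,2}\quad(k\geq 0)\qquad\text{and}\qquad\pi_k\Link^3_{1,1}\quad(k\geq 1)
\]
contains a free abelian group of infinite rank.
\end{thm}

Both statements are consequences of our main result, in which the first component may have any codimension $c\geq2$. Let $W^c=\bigvee_iS^c_i$ be a countably infinite wedge of $c$-spheres. Each word $\bi=(i_1,\dots,i_r)$ in the index set, with $r\geq1$, determines a stable James--Hopf invariant
\[
H_\bi:\pi_N(W^c)\ra\pi^s_{N-1-r(c-1)}.
\]
Together these invariants detect all elements of infinite order, see Section~\ref{sec:appendix}.

\begin{thm}\label{thm:main}
Let $p\geq 1$, $c\geq 2$ and $k\geq 0$ with $p+k\geq c$, and set $m=p+c$. There is a homomorphism
\[
\Sp:\pi_{p+k}(W^c)\ra\pi_k\Link^m_{p,m-2}
\]
such that $\Sp(\omega)=0$ implies $H_\bi(\omega)=0$ for every word $\bi$. In particular, the kernel of $\Sp$ is a torsion group.
\end{thm}

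\begin{cor}\label{cor:stems}
In this setting, suppose that $p+k=r(c-1)+1+j$ with $r\geq 1$ and $0\leq j<r(c-1)$. Then $\pi_k\Link^m_{p,m-2}$ contains the direct sum of infinitely many copies of $\pi^s_j$. In particular, $\LM^m_{p,m-2}$ has infinite rank whenever $p\geq c$ and $c-1$ divides $p-1$.
\end{cor}

These results are lower bounds, and they fall short of a classification. We do not determine the cokernel of $\Sp$, and we do not compute $\LM_{3,3}^5$.

\subsection{Seeing high-dimensional link maps via classical links}\label{sec:classical}
For $c=2$, all our examples are built from two strings in a 3-ball. Start with the trivial string link, push a finger out of the first string, wind it $a$ times around the second string, and pass it once through the first string. The result can be undone by self-crossings which do not involve any further such winding of the first string. This gives a loop of link maps. Its track is a pair of disjoint disks in the 4-ball, of the kind used by Fenn--Rolfsen \cite{FR} and Kirk \cite{Ki1}.

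Two such loops can be inserted at different places along the strings and run with independent parameters. Their Samelson product is a 2-parameter family of string link maps. It can be read as an element of $\pi_2\Link^3_{1,1}$, of $\pi_1\Link^4_{2,2}$, or of $\LM^5_{3,3}$. For suitable loops, the proof of Theorem~\ref{thm:main} shows that it has infinite order in all three groups. In the last case the reason is that three shifted copies of the first 3-sphere form the Borromean rings in $\R^6$, up to link homotopy.

\subsection{Some history of link maps in codimension two}
Link homotopy was introduced by Milnor \cite{Mi} for circles in 3-space, and the higher dimensional linking number was studied by Massey and Rolfsen \cite{MR}. The first essential link map of two 2-spheres in 4-space is due to Fenn and Rolfsen \cite{FR}. Kirk \cite{Ki1} labelled each double point by the linking number of its double point loop with the other component, and deduced that $\LM^4_{2,2}$ has infinite rank. In \cite{Ki2} he extended this invariant to link maps with one codimension two component in higher dimensions, and obtained infinitely many link homotopy classes in many of them. The words of length one in Theorem~\ref{thm:main} correspond to such double point invariants. What is new here is the contribution of all longer words.

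By contrast, \emph{embedded} links of $n$-spheres in $(n+2)$-space are link homotopically trivial for $n\geq 2$. This was proved by Bartels and Teichner \cite{BT} for $n=2$. In general it follows from Bartels' theorem that such links are singular slice \cite{Ba}, together with the theorem of Borodzik, Powell and Teichner that link concordance implies link homotopy \cite{BPT}.

\subsection{Related work}
For two components of codimension at least three, Habegger and Kaiser \cite{HK} described $\LM^m_{p,q}$ in the 2-metastable range, and Goodwillie and Munson \cite{GM} described the space of link maps in a stable range. Our cases lie outside both results. Stirling \cite{St} and Audoux, Meilhan and Yasuhara \cite{AMY} extended Kirk's invariant to more than two 2-spheres in 4-space.

Several of our tools are borrowed. The configuration space map in Section~\ref{sec:kappa}, and its relation to Hopf invariants, are due to Koschorke \cite{Ko2}. We prove the version for families that we need. The map $\Sp$ is a form of Artin's spinning, and is modelled on Budney's use of little cubes and graphing for spaces of knots \cite{Bu}. Linking numbers between lifts to an infinite cyclic cover go back to Kojima and Yamasaki \cite{KY}. Budney and Gabai \cite{BG} detect families of arcs in $S^1\times B^3$ by Whitehead products in configuration spaces, which is close in spirit to our invariants for words of length two.

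\subsection{Main ideas}
Because $f_2$ has codimension two, its complement maps to the circle. The restriction of this map to $f_1$ lifts to a function $\theta:S^p\to\R$, whose values at the two sheets of any double point differ by an integer. Therefore the maps
\[
(f_1,\theta+s):S^p\to\R^m\times\R
\]
are pairwise disjoint as long as the numbers $s$ are distinct modulo one. A link map with two components thus produces link maps with arbitrarily many components, in one dimension higher. We call them its shifted links, see Section~\ref{sec:shifted}.

In Section~\ref{sec:seeds} we construct \emph{seeds}. These are families of link maps for which two shifted copies link precisely when the difference of their shifts lies in a prescribed unit interval. In Section~\ref{sec:spinning} we insert seeds according to an element of $\pi_*(W^c)$, which defines $\Sp$.

The intervals are spaced so that no difference of two of them meets a third. Given a word $\bi$, we can therefore choose shifts for which only one copy of $f_1$ links the others. That copy represents the original homotopy class, pushed into the complement of a trivial link. Section~\ref{sec:proof} shows that $H_\bi$ obstructs pulling it away.

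\section{Height functions and shifted links}\label{sec:shifted}

Fix $p\geq1$, $c\geq2$ and $m=p+c$, and abbreviate $\Link=\Link^m_{p,m-2}$. If $p=1$, we only consider link maps of linking number zero. Write $I=[0,1]$.

A \emph{$k$-family} in a based space is a map from $I^k$ sending $\partial I^k$ to the base point. For $k=0$ it is just a point. The family is \emph{trivial} if it represents the base element of $\pi_k$. Triviality is unaffected by moving the base point along a path.

Let $f=(f_1,f_2)\in\Link$ and suppose $f_1(x)=f_1(x')$. Any path in $S^p$ from $x'$ to $x$ maps to a loop in the complement of $f_2$. The linking number of this loop with $f_2$ does not depend on the path, and we call it the \emph{label} of $(x,x')$.

\begin{defi}
A \emph{height function} for $f$ is a continuous function $\theta:S^p\to\R$ such that $\theta(x)-\theta(x')$ equals the label of $(x,x')$ whenever $f_1(x)=f_1(x')$.
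\end{defi}

\begin{lem}\label{lem:height}
The height functions for $f$ form a convex set, and there is a height function $\theta_f$ depending continuously on $f\in\Link$.
\end{lem}

\begin{proof}
Convexity is clear. The space $\Map(S^{m-2},S^{m-1})$ is connected and has the homotopy type of a CW complex. Its fundamental group is $\Z$, given by the degree of maps $S^1\times S^{m-2}\to S^{m-1}$. Choose a map $\Theta$ from this space to $\R/\Z$ that induces the degree on $\pi_1$. For $z$ outside the image of $f_2$ put
\[
\phi_f(z):=\Theta\Big(\frac{f_2(\cdot)-z}{|f_2(\cdot)-z|}\Big)\in\R/\Z .
\]
With suitable orientations, the degree of $\phi_f$ on a loop is its linking number with $f_2$. Let $\theta_f$ be the lift to $\R$ of $\phi_f\circ f_1-\phi_f(f_1(*))$ that vanishes at the base point $*\in S^p$.
\end{proof}

\begin{defi}
Let $s=(s_0,\dots,s_r)$ be real numbers that are distinct modulo one. The \emph{shifted link} of $(f,\theta)$ consists of the $r+1$ maps
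\[
(f_1,\theta+s_j):S^p\to\R^m\times\R,\qquad j=0,\dots,r.
\]
\end{defi}

These maps have disjoint images. Indeed, an intersection between components $i\neq j$ would give $f_1(x)=f_1(x')$ and $s_j-s_i=\theta(x)-\theta(x')\in\Z$.

Let $(e_1,e_2)$ be the unlink and put $F_j:=(e_1,s_j)$. The link $(F_0,\dots,F_r)$ is the shifted link of the unlink with $\theta=0$. It is our base point in the space of link maps of $r+1$ copies of $S^p$ in $\R^{m+1}$.

\begin{lem}\label{lem:invariance}
Let $f^y$ be a trivial $k$-family in $\Link$. Let $\theta^y$ be any continuous family of height functions, with $\theta^y=0$ for $y\in\partial I^k$. Then the shifted links of $(f^y,\theta^y)$ form a trivial $k$-family.
\end{lem}

\begin{proof}
The functions $\theta_f$ make the shifted link a continuous function on $\Link$, and this function takes trivial families to trivial families. Now interpolate linearly between $\theta_{f^y}$ and $\theta^y$. On $\partial I^k$ this interpolation is independent of $y$, so it only moves the base point.
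\end{proof}

\section{Seeds and their shifted links}\label{sec:seeds}

Put
\[
D:=[-1,1]^c,\qquad P:=[-1,1]^{c-2}\times\{(\tfrac12,0)\}\subset D,\qquad B:=I\times D.
\]
Let $\cS$ be the space of pairs of maps
\[
u:I\to B,\qquad v:I\times P\to B
\]
with disjoint images, which send interior points to interior points and agree on the boundary with the inclusions of $I\times0$ and $I\times P$. These inclusions form the base point. For $c=2$ the set $P$ is a point, and $\cS$ is the space of classical string link maps with two strings. A double point of $u$ has a label as before, namely the linking number of its loop with $v$.

Given $s$ as above, put $q_j:=(0,s_j)\in D\times\R$. Let $\cT$ be the space of $(r+1)$-tuples of paths
\[
w_j:I\to B\times\R\quad\text{from }(0,q_j)\text{ to }(1,q_j),\qquad j=0,\dots,r,
\]
with disjoint images, which send interior points to interior points. It is based at the straight paths. Stacking in the $I$-direction makes $\cS$ and $\cT$ into H-spaces.

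\subsection{Families of arcs in $(c+2)$-space}
Dropping the disjointness condition from $\cT$ gives a convex space $\overline\cT$. So a based map $S^{c-1}\to\cT$ extends to a map $t\mapsto(w_j^t)$ from $D^c$ to $\overline\cT$. For $i\neq j$ consider
\[
D^c\times I\times I\to\R^{c+2},\qquad(t,x,x')\mapsto w_i^t(x)-w_j^t(x').
\]
This map has no zeros on the boundary. Its degree is independent of the extension, and defines a homomorphism $\lk_{ij}:\pi_{c-1}\cT\to\Z$. Interchanging $i$ and $j$ changes $\lk_{ij}$ at most by a sign.

\begin{lem}\label{lem:arcs}
An element of $\pi_{c-1}\cT$ is determined by the integers $\lk_{ij}$.
\end{lem}

\begin{proof}
Call a smooth element of $\overline\cT$ an \emph{$(i,j)$-crossing} if it has exactly one intersection $w_i(x)=w_j(x')$ between different paths, and the two tangent vectors there are independent. Pushing $w_i$ near $x$ in the $c$ directions normal to both tangents gives a small sphere $S^{c-1}\to\cT$. On this sphere $\lk_{ij}=\pm1$, and the linking numbers of all other pairs vanish.

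An intersection between two paths is a condition of codimension $c\geq2$. Hence $\cT$ is connected, and a generic disk $D^c\to\overline\cT$ leaves $\cT$ only at finitely many crossings, transversely. Since $\cT$ is an H-space, $\pi_{c-1}\cT$ is abelian with trivial $\pi_1$-action. It is thus generated by the small spheres.

Any two $(i,j)$-crossings are joined by a path of $(i,j)$-crossings. To see this, reparametrize so that $x=x'=1/2$ for both, interpolate linearly, and perturb while keeping $w_i(1/2)=w_j(1/2)$. A further intersection has codimension $c$, and a dependence of the tangents has codimension $c+1$, so a generic path avoids both. Hence, up to sign, there is just one generator for each unordered pair $\{i,j\}$, and $\lk_{ij}$ reads off its coefficient.
\end{proof}

\subsection{Seeds}
Call a family $t\mapsto(u^t,v^t)$ in $\cS$, with $c-1$ parameters, \emph{generic} if the following holds. The paths $u^t$ have finitely many double points in total, at most one for each $t$, and near each of them the map
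\begin{equation}\label{eq:double}
(t,x,x')\mapsto u^t(x)-u^t(x')\in\R^{c+1}
\end{equation}
is a local diffeomorphism. If a double point has nonzero label, we order $x$ and $x'$ so that the label is positive. Its \emph{sign} is then the local degree of \eqref{eq:double}. For a generic family $\xi$ and a real number $\sigma>0$, put
\[
\lambda_\xi(\sigma):=\text{the signed number of double points with label greater than }\sigma.
\]
We shall use the open intervals
\[
J_i:=(3i+1,\,3i+2),\qquad i\geq0.
\]

\begin{lem}\label{lem:seeds}
There are an integer $M\geq0$ and generic based families $\xi_i:S^{c-1}\to\cS$ for all $i\geq M$, with the following property. For every non-integer $\sigma>0$ outside $J_0\cup\dots\cup J_{M-1}$,
\[
\lambda_{\xi_i}(\sigma)=\begin{cases}1&\text{if }\sigma\in J_i,\\0&\text{otherwise.}\end{cases}
\]
\end{lem}

We call the $\xi_i$ \emph{seeds}.

\begin{proof}
Fix $a\geq1$ and keep $v$ standard. Push a thin finger out of the straight arc $u$, wind it $a$ times around $v$, and bring its tip close to another point of $u$. This is an isotopy of $u$. Now move the tip onto that point, and vary it in the $c-1$ directions normal to both strands. We obtain a generic family $\eta_a:D^{c-1}\to\cS$ with exactly one double point, whose label is $a$. The finger isotopy connects its boundary to the base point. It remains to close up these disks.

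\emph{The case $c=2$.} Here $\eta_a$ is a path from the trivial string link to an embedded string link. Unknot the first string by finitely many crossing changes, each carried out by a finger. Winding a finger once more around the second string changes the label of its double point by $\pm1$, and does not affect the resulting knot type of the first string. So we may arrange that all these labels are zero.

Next, straighten the first string by an ambient isotopy fixing the boundary. Its complement now has fundamental group $\Z$, and the linking number of the strings is still zero. So the second string can be homotoped to its straight position in that complement.

This closes $\eta_a$ to a generic loop with exactly one double point of nonzero label. Reversing the loop if necessary, we make its sign positive. Put $M=0$ and $\xi_i:=\eta_{3i+2}\,\eta_{3i+1}^{-1}$.

\emph{The case $c\geq3$.} Orient $\eta_a$ so that its double point is positive. Let $\cE$ be the space of those $(u,v)\in\cS$ for which $u$ is a smooth embedding, standard near its ends, with the $C^\infty$ topology on $u$. The boundary of $\eta_a$ represents an element $\partial\eta_a\in\pi_{c-2}\cE$.

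By isotopy extension, $\cE$ fibers over the space of embedded arcs in the $(c+1)$-ball $B$. That space is $(2c-5)$-connected \cite{Bu}, and hence $(c-2)$-connected. The complement of the straight arc is homotopy equivalent to $S^{c-1}$, so the fiber is equivalent to $\Omega^{c-1}S^{c-1}$. Therefore $\pi_{c-2}\cE$ is a quotient of $\pi_{2c-3}(S^{c-1})$, and so is a finitely generated abelian group.

Let $\zeta_i:=\eta_{3i+2}-\eta_{3i+1}$, formed by boundary connected sum. The subgroup generated by all the $\partial\zeta_i$ is already generated by $\partial\zeta_0,\dots,\partial\zeta_{M-1}$ for some $M$. For $i\geq M$ we can thus add to $\zeta_i$ an integer combination of $\zeta_0,\dots,\zeta_{M-1}$ so that its boundary becomes null-homotopic in $\cE$. Capping off by such a null-homotopy adds no double points, and gives $\xi_i$.

In both cases the claim follows because, on non-integers, $\lambda_{\zeta_i}$ (for $c=2$, $\lambda_{\xi_i}$) is the indicator function of $J_i$.
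\end{proof}

\subsection{Shifting the seeds}
For each seed choose a smooth function $\theta^t(x)$ on $S^{c-1}\times I$, such that $\theta^t(x)-\theta^t(x')$ is the label at each of the finitely many double points. We also require it to vanish for $x\in\partial I$ and at the base point of $S^{c-1}$. The paths $w_j^t:=(u^t,\theta^t+s_j)$ then define a based family
\[
\xi_i^s:S^{c-1}\to\cT.
\]

\begin{lem}\label{lem:linking}
There is a sign $\epsilon=\pm1$, depending only on orientation conventions, such that
\[
\lk_{jj'}(\xi_i^s)=\epsilon\,\lambda_{\xi_i}(s_{j'}-s_j)\qquad\text{whenever }s_j<s_{j'}.
\]
\end{lem}

\begin{proof}
Contract $\xi^s_i$ in $\overline\cT$ in two steps. First replace $\theta^t$ by $\tau\theta^t$, with $\tau$ running from $1$ to $0$. Then straighten $u^t$ linearly. During the second step the paths lie at different heights, so they stay disjoint.

During the first step, $w_j(x)=w_{j'}(x')$ holds if and only if
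\[
u^t(x)=u^t(x')\qquad\text{and}\qquad\tau\,\big(\theta^t(x)-\theta^t(x')\big)=s_{j'}-s_j .
\]
So there is one solution for each double point whose label $a$ exceeds $s_{j'}-s_j$, and there are no others. The first equation does not involve $\tau$, and the $\tau$-derivative of the left side of the second is $a>0$. Hence the local degree at this solution is a universal sign times the local degree of \eqref{eq:double}.
\end{proof}

\begin{rem}
The same count applies to a generic link map of 2-spheres in 4-space. The linking number of $(f_1,\theta)$ and $(f_1,\theta+\sigma)$ in $\R^5$ is, up to sign, the signed number of double points of $f_1$ with label greater than $\sigma$. So in this dimension the linking numbers of shifted links carry the same information as Kirk's invariant of $f_1$.
\end{rem}

\section{Spinning and computations of link maps}\label{sec:spinning}

\subsection{The homomorphism $\Sp$}
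Put $A:=\bigvee_{i\geq M}S_i^{c-1}$ and identify $W^c$ with $\Sigma A$. The seeds combine to a based map $\xi:A\to\cS$.

Let $C(A)$ be the space of finite collections of closed subintervals of $I$ with disjoint interiors, each marked by a point of $A$. Intervals marked by the base point may be erased. There is a natural weak equivalence $C(A)\to\Omega\Sigma A$, see Section~\ref{sec:appendix}.

Given such a collection, insert a rescaled copy of $\xi(a)$ over each interval marked $a$, and use the standard inclusions elsewhere. This defines a continuous map $C(A)\to\cS$. In the same way, every based map $A\to\cT$ extends to $C(A)\to\cT$, and homotopic maps have homotopic extensions.

Choose an embedded box $I^p\times D\subset\R^m$ that meets $e_1$ in $I^p\times0$ and meets $e_2$ in $I^p\times P$. In particular we regard $I^p$ as a subset of $S^p$. Put $N:=p+k$, and represent $\omega\in\pi_N(\Sigma A)\cong\pi_{N-1}C(A)$ by a map
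\[
b:I^k\times I^{p-1}\to C(A)
\]
that sends the boundary to the empty collection. Let $(u^{y,z},v^{y,z})\in\cS$ be the image of $b(y,z)$.

For $y\in I^k$ define a link map $f^y$ as follows. Outside the box it is the unlink. In the slice $\{z\}\times B$ of the box $I^{p-1}\times B=I^p\times D$, it is given by $(u^{y,z},v^{y,z})$. We set
\[
\Sp(\omega):=[\,y\mapsto f^y\,]\in\pi_k\Link.
\]
This depends only on $\omega$. For $k\geq1$ it is a homomorphism, as one sees by adding in the $I^k$-direction. For $k=0$ we have $p\geq2$ and can add in the $I^{p-1}$-direction. This places two insertions side by side, which is the connected sum.

\subsection{Stable stems: Proofs of Corollary~\ref{cor:stems} and Theorems~\ref{thm:groups} and~\ref{thm:spaces}}
Here we assume Theorem~\ref{thm:main}. Put $d:=r(c-1)+1$, so that $N=d+j$ and $j\leq d-2$. By Freudenthal's theorem, $\pi_N(S^d)\cong\pi_j^s$ and every element of this group is a suspension.

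Choose infinitely many words $\bi_1,\bi_2,\dots$ of length $r$, such that no index occurs twice in the whole collection. Let $\beta_l\in\pi_d(W^c)$ be the left-normed Whitehead product of the spheres indexed by $\bi_l$. Consider the homomorphism
\[
\bigoplus_l\pi_N(S^d)\ra\pi_N(W^c),\qquad(\alpha_l)\mapsto\sum_l\beta_l\circ\alpha_l.
\]
By parts (2) and (3) of Lemma~\ref{lem:hopf}, the invariant $H_{\bi_l}$ of this sum is the stable class of $\pm\alpha_l$. So the composition with $\Sp$ is injective, by Theorem~\ref{thm:main}. This proves Corollary~\ref{cor:stems}.

For $c=2$ and $p=n$, take $r=n+k-1-j$. The condition $j<r$ then reads $2j\leq n+k-2$, which gives Theorem~\ref{thm:spaces}. Theorem~\ref{thm:groups} is the case $k=0$.\qed

\section{Detecting James--Hopf invariants: Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{A sphere in the complement of a trivial link}\label{sec:kappa}
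Let $Z\subset\R^{m+1}$ be the complement of $F_1,\dots,F_r$. These spheres have codimension $c+1\geq3$, so $Z$ is simply connected. Fix a base point $z_*\in Z$. Put $A_r:=\bigvee_{j=1}^rS^{c-1}$, and let $\mu:\Sigma A_r\to Z$ send the $j$th sphere to a meridian of $F_j$, with either orientation.

For $\omega'\in\pi_N(\Sigma A_r)$, represent $\mu_*\omega'$ by a $k$-family $g^y$ in $\Omega^pZ$. Then
\[
G(\omega'):=\big(y\mapsto(g^y,F_1,\dots,F_r)\big)
\]
is a $k$-family of link maps, based at $(z_*,F_1,\dots,F_r)$. The next statement is a version for families of a computation of Koschorke \cite{Ko2}. In it, all $r+1$ components are allowed to move.

\begin{prop}\label{prop:kappa}
If $G(\omega')$ is trivial, then $H_{(1,\dots,r)}(\omega')=0$.
\end{prop}

\begin{proof}
Fix a horizontal unit vector $e\in\R^m\times0$. Since $Z$ is simply connected, we may assume that $z_*$ lies far away in the direction $-e$. Put $T:=(S^p)^r$. The proof has three steps.

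\emph{Step 1: Passing to configuration spaces.} Let
\[
\cM:=\Map\big(T,\Conf_{r+1}(\R^{m+1})\big).
\]
A link map $(G_0,\dots,G_r)$ gives a map $S^p\to\cM$, which sends $x_0$ to
\[
(x_1,\dots,x_r)\mapsto\big(G_0(x_0),G_1(x_1),\dots,G_r(x_r)\big).
\]
For the family $G(\omega')$ these maps are $\psi\circ g^y$, where $\psi:Z\to\cM$ is given by
\[
\psi(z)(x_1,\dots,x_r)=(z,F_1(x_1),\dots,F_r(x_r)).
\]
So $\psi\circ g^y$ is a trivial $k$-family in $\Map(S^p,\cM)$, based at a constant map. The evaluation fibration $\Map(S^p,\cM)\to\cM$ has a section by constant maps, so this family is also trivial in $\Omega^p\cM$. In other words, $\psi_*\mu_*\omega'=0$ in $\pi_N\cM$.

Forgetting the first point of a configuration gives a fibration
\[
\cM\to\Map\big(T,\Conf_r(\R^{m+1})\big).
\]
The map $\psi$ takes values in one fiber, namely
\[
\Gamma:=\{\,h:T\to\R^{m+1}\mid h(x)\neq F_j(x_j)\text{ for all }x\text{ and }j\,\},
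\]
as the inclusion of the constant maps. The fibration has a section through $\psi(z_*)$, given by adding a point far away in the direction $-e$. Hence $\pi_N\Gamma\to\pi_N\cM$ is injective, and $\psi_*\mu_*\omega'=0$ already in $\pi_N\Gamma$.

\emph{Step 2: Collapsing to a wedge of spheres.} Choose $\delta>0$ with $2\delta<|s_j-s_{j'}|$ for all $j\neq j'$. The Pontryagin--Thom collapse for the ray spanned by $e$ is a map
\[
\chi_j:\R^{m+1}\smallsetminus0\to S^m
\]
of degree $\pm1$, which is constant outside the $\delta$-neighborhood of the ray. We may choose the sign separately for each $j$.

Let $Y:=\bigvee_{j=1}^rS^m$. For $h\in\Gamma$ and $x\in T$, at most one of the points $\chi_j(h(x)-F_j(x_j))$ differs from the base point, because $F_j$ lies at height $s_j$. Placing that point in the $j$th sphere of $Y$ defines a based map $\Gamma\to\Map(T,Y)$. Let
\[
\Psi:\Sigma A_r\to\Map(T,Y)
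\]
be its composition with $\psi\circ\mu$. By Step~1, $\Psi_*\omega'=0$.

We now identify $\Psi$. Take the $j$th meridian to be a small sphere at heights within $\delta$ of $s_j$. Join it to $z_*$ by a path that first runs vertically, far away in the direction $-e$, and then stays at heights within $\delta$ of $s_j$. On this sphere and path only $\chi_j$ contributes. So the restriction of $\Psi$ to the $j$th sphere factors through $\Map(S^p,S^m)$, where $S^p$ is the $j$th factor of $T$ and $S^m$ is the $j$th sphere of $Y$.

The group $\pi_c\Map(S^p,S^m)\cong\Z$ is given by the degree of maps $S^c\times S^p\to S^m$. In our case this degree is, up to sign, the linking number of $F_j$ with its meridian. Choose the sign of $\chi_j$ so that it is $+1$. Write $Y=\Sigma A'$ with $A':=\bigvee_{j=1}^rS^{c-1}\wedge S^p$, and for $x\in T$ define
\[
a_x:A_r\to A',\qquad a_x(t):=t\wedge x_j\ \text{ on the $j$th sphere.}
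\]
We have shown that $\Psi$ is based homotopic to the adjoint of $x\mapsto\Sigma a_x$.

\emph{Step 3: Taking James--Hopf invariants.} Represent $\omega'$ by a based map $b':S^{N-1}\to C(A_r)$. By Step~2, the map
\[
S^{N-1}\wedge T_+\to C(A'),\qquad(t,x)\mapsto C(a_x)(b'(t)),
\]
becomes null-homotopic in $\Omega\Sigma A'$. It is therefore null-homotopic itself. Compose it with
\[
C(A')\ra JA'\xrightarrow{\ \gamma_{(1,\dots,r)}\ }J\big(S^{r(c-1)}\wedge S^{rp}\big),
\]
where $J$ is the James construction and $\gamma_{(1,\dots,r)}$ is given by \eqref{eq:james}. That formula shows that, after reordering smash factors, the result is
\[
(t,x)\mapsto J\big(\,\cdot\wedge x_1\wedge\dots\wedge x_r\big)\big(\gamma_{(1,\dots,r)}\,b'(t)\big).
\]
The associated stable map is
\[
H_{(1,\dots,r)}(\omega')\wedge\rho\ :\ S^{N-1}\wedge T_+\ra S^{r(c-1)}\wedge S^{rp},
\]
where $\rho:T_+\to S^{rp}$ collapses onto the top cell. So this stable map is null-homotopic. The top cell of a product of spheres splits off stably, which means that $\rho$ has a stable right inverse. Hence $H_{(1,\dots,r)}(\omega')=0$.
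\end{proof}

\subsection{Choosing the shifts}
Fix a word $\bi=(i_1,\dots,i_r)$ with all $i_j\geq M$. Its letters may repeat. Put $s_0:=0$, and choose
\[
s_j\in J_{i_j},\qquad j=1,\dots,r,
\]
distinct modulo one. For $j,j'\geq1$ the number $|s_j-s_{j'}|$ has distance less than one from a multiple of three, so it lies in none of the intervals $J_i$. By Lemmas~\ref{lem:seeds} and~\ref{lem:linking}, for every $i\geq M$ and all $j\neq j'$ in $\{1,\dots,r\}$ we have
\begin{equation}\label{eq:linking}
\lk_{jj'}(\xi_i^s)=0,\qquad\lk_{0j}(\xi_i^s)=\begin{cases}\epsilon&\text{if }i_j=i,\\0&\text{otherwise.}\end{cases}
\end{equation}

Let $Q:=(\operatorname{int}D\times\R)\smallsetminus\{q_1,\dots,q_r\}$, based at $q_0$. There is a map $\Omega Q\to\cT$ that lets $w_0$ be the graph of a given loop and keeps $w_1,\dots,w_r$ straight.

Let $\iota:\Sigma A_r\to Q$ send the $j$th sphere to a small sphere around $q_j$. The corresponding family of graphs has $\lk_{0j}=\pm1$, and its linking numbers for all other pairs vanish. We orient the sphere so that $\lk_{0j}=\epsilon$.

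Finally, let $\Delta:A\to A_r$ send the $i$th sphere to the sum of those spheres $j$ for which $i_j=i$. For $c=2$ this means their product, in any order.

\begin{lem}\label{lem:standard}
The map $A\to\cT$ given by the families $\xi_i^s$ is based homotopic to the composition
\[
A\xrightarrow{\ \Delta\ }A_r\ra\Omega\Sigma A_r\xrightarrow{\ \Omega\iota\ }\Omega Q\ra\cT.
\]
\end{lem}

\begin{proof}
By \eqref{eq:linking}, the two maps have the same linking numbers on each sphere of $A$. Apply Lemma~\ref{lem:arcs}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Suppose $\Sp(\omega)=0$, and let $b$ and $f^y$ be as in Section~\ref{sec:spinning}. Choose the shifts for the word $\bi$ as above.

Insert the functions $\theta^t$ of the seeds along with the seeds themselves, and extend by zero. This gives functions $\theta^y:S^p\to\R$. Each double point of $f_1^y$ lies in a single slice $\{z\}\times B$, and within a single inserted seed. Its loop bounds a disk inside that seed's part of the slice, so its label in $f^y$ is its label in the seed. Hence $\theta^y$ is a height function for $f^y$. By Lemma~\ref{lem:invariance}, the shifted links of $(f^y,\theta^y)$ form a trivial family.

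This family is obtained from $(F_0,\dots,F_r)$ by inserting the $\xi_i^s$ according to $b$, slice by slice in $I^p\times D\times\R$. By Lemma~\ref{lem:standard} we may insert the families of graphs instead. Then components $1,\dots,r$ are constantly equal to $F_1,\dots,F_r$. Component $0$ agrees with $F_0$ outside $I^p$, and on $I^p$ it is the graph
\[
x\mapsto(x,h(y,x))\in I^p\times Q\subset Z.
\]
Here $h:I^k\times I^p\to Q$ sends the boundary to $q_0$ and represents $\iota_*\omega'$, where
\[
\omega':=(\Sigma\Delta)_*\,\omega\in\pi_N(\Sigma A_r).
\]

We make two more changes to component $0$, both inside $Z$. First contract the $I^p$-coordinate of the graph to a point $x_*\in I^p$, and extend this homotopy over the rest of $S^p$ within the image of $F_0$. The cube $I^p$ now maps into $\{x_*\}\times Q$, and the rest of $S^p$ maps into the horizontal hyperplane of height $0$. That hyperplane is contained in $Z$, so we may next contract the rest of $S^p$ linearly to $(x_*,q_0)$.

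These homotopies do not depend on $y\in\partial I^k$, so they preserve triviality. For $k=0$, note that the same homotopies connect $(F_0,\dots,F_r)$ to the new base point. The composition of $\iota$ with $\{x_*\}\times Q\subset Z$ sends the $j$th sphere to a meridian of $F_j$. We have thus arrived at the family $G(\omega')$, and Proposition~\ref{prop:kappa} gives $H_{(1,\dots,r)}(\omega')=0$.

The projection of $\Delta$ to the $j$th sphere of $A_r$ is homotopic to the projection of $A$ to its $i_j$th sphere. So part (1) of Lemma~\ref{lem:hopf} gives
\[
H_\bi(\omega)=H_{(1,\dots,r)}(\omega')=0.
\]
The word $\bi$ was arbitrary. By part (4) of the same lemma, $\omega$ has finite order.\qed

\section{Appendix: James--Hopf invariants}\label{sec:appendix}

We collect the standard homotopy theory used above. For a connected based CW complex $A$, the James construction $JA$ is the free monoid on $A$, with the base point as unit. There are weak equivalences
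\[
JA\longleftarrow C(A)\ra\Omega\Sigma A,
\]
which are natural and continuous with respect to based maps of $A$, see \cite{Ja} and \cite[\S\S 3--6]{Ma}. The left map reads off the marks of the intervals in order. The right map runs through the loop determined by each mark during the corresponding interval.

Let $A=\bigvee_iS_i^d$ with $d\geq1$, and let $\pr_i:A\to S^d$ be the projections. For a word $\bi=(i_1,\dots,i_r)$, James' formula
\begin{equation}\label{eq:james}
\gamma_\bi(a_1\cdots a_l):=\prod_{l_1<\dots<l_r}\pr_{i_1}(a_{l_1})\wedge\dots\wedge\pr_{i_r}(a_{l_r}),
\end{equation}
with the product taken in lexicographic order, defines a map $\gamma_\bi:JA\to J(S^{rd})$. The \emph{stable James--Hopf invariant} $H_\bi$ is the homomorphism
\[
\pi_N(\Sigma A)\cong\pi_{N-1}(JA)\xrightarrow{\ \gamma_\bi\ }\pi_{N-1}J(S^{rd})\cong\pi_N(S^{rd+1})\ra\pi^s_{N-1-rd}.
\]

\begin{lem}\label{lem:hopf}
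These invariants have the following properties.
\begin{enumerate}
\item If $\Delta:A\to\bigvee_{j=1}^rS^d$ satisfies $\pr_j\circ\Delta\simeq\pr_{i_j}$ for all $j$, then $H_{(1,\dots,r)}\circ(\Sigma\Delta)_*=H_\bi$.
\item If $\alpha$ is a suspension, then $H_\bi(\beta\circ\alpha)$ is the stable composition of $H_\bi(\beta)$ with $\alpha$.
\item Let $\beta$ be the left-normed Whitehead product of $r$ distinct spheres of $\Sigma A$, indexed by $\bi$. Then $H_\bi(\beta)=\pm1$, and $H_{\bi'}(\beta)=0$ for every word $\bi'$ of length $r$ that contains another index.
\item If $H_\bi(\omega)=0$ for all $\bi$, then $\omega$ has finite order.
\end{enumerate}
\end{lem}

\begin{proof}
The map $\gamma_{(1,\dots,r)}\circ J\Delta$ is given by \eqref{eq:james} with $\pr_j\circ\Delta$ in place of $\pr_{i_j}$. This proves (1). If $\alpha=\Sigma\alpha'$, then the adjoint of $\beta\circ\alpha$ is the adjoint of $\beta$ composed with $\alpha'$, which proves (2).

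The homology of $JA$ is the tensor algebra on generators $x_i$ of degree $d$. On words of length $r$, the map $\gamma_\bi$ is the smash product of the projections $\pr_{i_j}$. So for $N=rd+1$, the integer $H_\bi(\omega)$ is the coefficient of $x_{i_1}\otimes\dots\otimes x_{i_r}$ in the Hurewicz image of $\omega\in\pi_{N-1}(JA)$.

The Hurewicz image of a Whitehead product is, up to sign, the graded commutator of the Hurewicz images of its factors. This gives (3). Finally, the rational Hurewicz map of a connected H-space is injective \cite[Appendix]{MM}, and the homology of $JA$ is concentrated in degrees divisible by $d$. This gives (4).
\end{proof}

\end{document}
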